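# A short proof of the classification of harmonic geodesic unit vector fields on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habib and Savas-Halilaj classified the harmonic unit vector fields $\zeta$ on closed 3-manifolds that have geodesic integral curves and satisfy $\operatorname{Ric}\zeta=\lambda\zeta$ with a constant $\lambda\ge0$. We give a short proof. One identity of vector calculus shows that the gradient of the twist of $\zeta$ is a curl, and therefore vanishes. One application of the Jacobi identity then produces the Lie group. We also show that the theorem fails for every $\lambda<0$.

## 1. The theorem

Manifolds are smooth and connected, and *closed* means compact without boundary. For a unit vector field $\zeta$, put $AX=\nabla_X\zeta$. Thus $\varphi=-A$ is the second fundamental form of [HS].

The field $\zeta$ is *geodesic* if $A\zeta=0$. It is *harmonic* if $\nabla^*\nabla\zeta=|A|^2\zeta$, where $\nabla^*\nabla=-\operatorname{tr}\nabla^2$. Every unit field satisfies $\langle\nabla^*\nabla\zeta,\zeta\rangle=|A|^2$, so harmonicity just says that $\nabla^*\nabla\zeta$ is a multiple of $\zeta$.

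**Theorem** (Habib and Savas-Halilaj [HS]). *Let $\zeta$ be a harmonic geodesic unit vector field on a closed Riemannian 3-manifold $M$. Suppose that $\operatorname{Ric}\zeta=\lambda\zeta$ for a constant $\lambda\ge0$. Then $\operatorname{div}\zeta=0$, the norm $|A|$ is constant, and one of the following holds.*

**(a)** *The field $\zeta$ is Killing, and $M$ is diffeomorphic to one of*
$$(\mathbb R\times N)/\Gamma,\qquad \mathbb S^3/\Gamma,\qquad \widetilde{SL}(2,\mathbb R)/\Gamma,\qquad \mathrm{Nil}^3/\Gamma .$$
*Here $N$ is a complete simply connected surface and $\Gamma$ is a discrete group of isometries. If $M$ is orientable, $\Gamma$ lies in the identity component of the isometry group.*

**(b)** *The field $\zeta$ is not Killing, and the scalar curvature is constant. Near each point there is an orthonormal frame $e_1=\zeta,e_2,e_3$ with*
$$[e_1,e_2]=(\mu_1+\mu_2)e_3,\qquad [e_2,e_3]=(\mu_2+\mu_3)e_1,\qquad [e_3,e_1]=(\mu_3+\mu_1)e_2. \tag{1}$$
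*In terms of the positive numbers $c=\sqrt{|A|^2+\lambda}$ and $s=\sqrt{|A|^2-\lambda}$, the constants are*
$$\mu_1=\frac{\operatorname{Scal}-\lambda}{2c},\qquad \mu_2=\frac{c+s}2,\qquad \mu_3=\frac{c-s}2. \tag{2}$$
*In this frame*
$$\operatorname{Ric}=\operatorname{diag}(2\mu_2\mu_3,\ 2\mu_1\mu_3,\ 2\mu_1\mu_2). \tag{3}$$
*The universal cover of $M$ is isometric to the simply connected unimodular Lie group with Lie algebra (1), with the left-invariant metric that makes the $e_i$ orthonormal.*

*Conversely, a unit Killing field with $\operatorname{Ric}\zeta=\lambda\zeta$ is harmonic. On a Lie group with a left-invariant orthonormal frame satisfying (1), for any constants $\mu_i$, the field $e_1$ is harmonic and geodesic.*

Any three structure constants can be written in the form (1). The constants $b$ and $\lambda_1$ of [HS] are $-c/2$ and $s$.

Orientability is implicit in [HS]. It is needed for the clause about the identity component, as $\mathbb S^1\times\mathbb{RP}^2$ shows, and we assume it for nothing else.

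### Previous work

The case of the round sphere is due to Fourtzis, Markellos and Savas-Halilaj [FMS]. The only proof of the full theorem that I know is the one in [HS]. It rests on six lemmas of tensor calculus [HS, Lemmas 3.1–3.6] and has three main stages.

1. The twist of $\zeta$ is shown to be a harmonic function. This uses the rough Laplacians of $\varphi$ and of the complex structure on $\zeta^\perp$, and the second Bianchi identity.
2. Once $\operatorname{div}\zeta=0$ is known, $|\varphi|$ is shown to be constant. This uses Codazzi equations involving the symmetric and skew parts of $\varphi$.
3. The scalar curvature and the structure functions are shown to be constant. This uses a formula for $\Delta\operatorname{tr}\varphi$ and several curvature computations in a moving frame.

### What is new

The contribution of this paper is the proof. Write $\theta=\operatorname{div}\zeta$ and $\operatorname{curl}\zeta=\omega\zeta$.

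- Stage 1 is replaced by the identity $\operatorname{curl}(\theta\zeta)=-\operatorname{grad}\omega$.
- Stage 2 disappears, because the equation that yields this identity also yields $|A|^2=\omega^2-\lambda$.
- Stage 3 is replaced by the Jacobi identity.

The Ricci hypothesis enters once, through the Bochner formula. No Codazzi equation and no derivative of curvature is used. Section 3 adds an example showing that the sign condition on $\lambda$ is sharp.

From [HS] I keep the plan of proving first that the twist is constant, the extremum argument in Step 1, the final frame, and the appeal to Geiges in the Killing case. The splitting of $A$ into divergence, twist and shear is standard; see [A]. Adapted frames like that of Step 2 are common in contact metric geometry; see [KMP]. In that setting Perrone [Pe] proved that the Reeb field is harmonic exactly when it is a Ricci eigenvector. The notation $\mu_i$ is Milnor's [M].

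### Background results

On an oriented Riemannian 3-manifold, let $\operatorname{curl}X=(*dX^\flat)^\sharp=\sum_i e_i\times\nabla_{e_i}X$, where $(e_i)$ is any orthonormal frame. Then
$$\operatorname{div}\operatorname{curl}X=0,\qquad \operatorname{curl}(fX)=\operatorname{grad}f\times X+f\operatorname{curl}X .$$
The Bochner formula for 1-forms [P, Chapter 9] reads
$$\operatorname{curl}\operatorname{curl}X-\operatorname{grad}\operatorname{div}X=\nabla^*\nabla X+\operatorname{Ric}X. \tag{4}$$

After the local geometry has been determined, we identify $M$ using de Rham's splitting theorem, the uniformization of surfaces, and the following two results. Both are used for the same purpose in [HS].

- **Geiges** [G]. A closed Sasakian 3-manifold is diffeomorphic to a quotient of $\mathbb S^3$, $\widetilde{SL}(2,\mathbb R)$ or $\mathrm{Nil}^3$ by a discrete subgroup of the identity component of the isometry group.
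- **Lie–Palais** [Pa]. A simply connected manifold with a global frame of complete vector fields whose brackets have constant coefficients is a Lie group on which these fields are left-invariant.

## 2. The proof

### Step 1. The divergence vanishes and $|A|$ is constant

For this step we may pass to the orientation cover, so let $M$ be oriented. The endomorphism $A$ kills $\zeta$ and takes values in $\zeta^\perp$. Hence, in a positive orthonormal frame $\zeta,e_2,e_3$,
$$\operatorname{curl}\zeta=e_2\times Ae_2+e_3\times Ae_3=\omega\zeta,\qquad \omega=\langle Ae_2,e_3\rangle-\langle Ae_3,e_2\rangle .$$
The function $\omega$ is the *twist*. Put $\theta=\operatorname{div}\zeta=\operatorname{tr}A$. The identity $\operatorname{div}\operatorname{curl}\zeta=0$ says
$$\zeta(\omega)+\theta\omega=0. \tag{5}$$
By hypothesis, the right side of (4) for $X=\zeta$ is $(|A|^2+\lambda)\zeta$. So (4) says
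$$\operatorname{grad}\theta=\operatorname{grad}\omega\times\zeta+(\omega^2-|A|^2-\lambda)\,\zeta. \tag{6}$$
Using (6), then $(V\times\zeta)\times\zeta=-V+\langle V,\zeta\rangle\zeta$, and then (5), we get
$$\begin{aligned}
\operatorname{curl}(\theta\zeta)&=\operatorname{grad}\theta\times\zeta+\theta\omega\,\zeta\\
&=-\operatorname{grad}\omega+\big(\zeta(\omega)+\theta\omega\big)\zeta=-\operatorname{grad}\omega .
\end{aligned}$$
Taking the divergence gives $\Delta\omega=0$. Since $M$ is closed, **$\omega$ is constant**.

If $\omega\neq0$, then $\theta=0$ by (5). If $\omega=0$, then (6) gives $|A|^2+\lambda=0$ at each critical point of $\theta$. As $\lambda\ge0$, this forces $A=0$, and hence $\theta=0$, at such a point. So the maximum and minimum of $\theta$ both vanish.

In either case $\theta\equiv0$, and (6) reduces to
$$|A|^2+\lambda=\omega^2. \tag{7}$$
Thus $|A|$ is constant, and $\omega=0$ only if $\zeta$ is parallel.

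If the original manifold is non-orientable, the deck involution of its orientation cover changes the sign of the constant $\omega$. Then $\omega=0$, so $\zeta$ is parallel.

### Step 2. The non-Killing case

Suppose that $\zeta$ is not Killing. By Step 1, $M$ is orientable and $\omega\ne0$.

The skew part of $A$ is $X\mapsto\frac\omega2\,\zeta\times X$. The symmetric part $S$ is therefore trace-free, with constant squared norm $|A|^2-\omega^2/2$. This constant is nonzero because $\zeta$ is not Killing. So on $\zeta^\perp$ the tensor $S$ has two opposite, nonzero, constant eigenvalues.

The two lines bisecting its eigendirections are orthogonal, vary smoothly, and are the null lines of $\langle AX,X\rangle$ in $\zeta^\perp$. Let $e_1=\zeta$, and let $e_2,e_3$ be local unit fields along these lines. Then
$$Ae_2=-\mu_2e_3,\qquad Ae_3=\mu_3e_2$$
for some functions $\mu_2,\mu_3$, and $\mu_2\ne\mu_3$ because $S\neq0$. We have $\mu_2^2+\mu_3^2=|A|^2$ and $(\mu_2+\mu_3)^2=\omega^2$. By (7),
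$$(\mu_2+\mu_3)^2=|A|^2+\lambda=c^2>0,\qquad(\mu_2-\mu_3)^2=|A|^2-\lambda=s^2>0 .$$
In particular, $\mu_2$ and $\mu_3$ are constant.

Replacing $e_3$ by $-e_3$ negates both constants, and replacing $(e_2,e_3)$ by $(e_3,-e_2)$ exchanges them. So we may arrange that $\mu_2+\mu_3=c$ and $\mu_2-\mu_3=s$. This fixes the pair $(e_2,e_3)$ up to a common sign.

Put $\alpha_i=\langle\nabla_{e_i}e_2,e_3\rangle$. Since the frame is orthonormal, the connection is
$$\begin{array}{c|ccc}
 & e_1 & e_2 & e_3\\ \hline
\nabla_{e_1} & 0 & \alpha_1e_3 & -\alpha_1e_2\\
\nabla_{e_2} & -\mu_2e_3 & \alpha_2e_3 & \mu_2e_1-\alpha_2e_2\\
\nabla_{e_3} & \mu_3e_2 & -\mu_3e_1+\alpha_3e_3 & -\alpha_3e_2
\end{array} \tag{8}$$
From this table,
$$\begin{aligned}
\nabla^*\nabla\zeta&=\sum_i\big(A\nabla_{e_i}e_i-\nabla_{e_i}(Ae_i)\big)\\
&=(\mu_2^2+\mu_3^2)\,\zeta+(\mu_2-\mu_3)(\alpha_3e_3-\alpha_2e_2).
\end{aligned} \tag{9}$$
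Harmonicity therefore gives $\alpha_2=\alpha_3=0$. Now (8) gives the brackets (1), where $\mu_1:=\alpha_1$ is so far only a function.

The Jacobi identity reads
$$0=[e_1,[e_2,e_3]]+[e_2,[e_3,e_1]]+[e_3,[e_1,e_2]]=e_2(\mu_1)\,e_2+e_3(\mu_1)\,e_3 .$$
Thus $e_2$ and $e_3$ annihilate $\mu_1$, and hence so does $[e_2,e_3]=c\,e_1$. Since $c\neq0$, **$\mu_1$ is constant**.

All coefficients in (8) are now constant. For $\{i,j,k\}=\{1,2,3\}$, the table gives
$$R(e_i,e_j)e_j=(\mu_i\mu_k+\mu_j\mu_k-\mu_i\mu_j)\,e_i .$$
Summing over $j\neq i$ gives (3), which is Milnor's formula [M, §4]. Hence $\operatorname{Scal}=\lambda+2c\mu_1$ is constant, and (2) follows.

Since $(e_2,e_3)$ is determined up to sign, the frame is globally defined on the universal cover. Its members are complete, being unit fields on a complete manifold. By the Lie–Palais theorem, the cover is the Lie group with Lie algebra (1), and the orthonormal frame is left-invariant. The group is unimodular because each $\operatorname{ad}e_i$ has trace zero. This proves (b).

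### Step 3. The Killing case

Suppose that $\zeta$ is Killing and $\omega\ne0$. Then $M$ is orientable and $AX=\frac\omega2\,\zeta\times X$. Rescale the metric and $\zeta$ by constants, and choose the orientation, so that $|\zeta|=1$ and $\omega=-2$. Then $\varphi X=\zeta\times X$. Hence $\varphi^2=-\mathrm{Id}$ on $\zeta^\perp$, and
$$(\nabla_X\varphi)Y=-(\zeta\times X)\times Y=\langle X,Y\rangle\zeta-\langle Y,\zeta\rangle X .$$
These are the defining equations of a Sasakian structure, so Geiges' theorem gives (a).

If $\omega=0$, then $\zeta$ is parallel. By de Rham's theorem the universal cover is $\mathbb R\times N$, with $\zeta=\partial_t$. The deck group $\Gamma$ preserves $\zeta$, so it acts by translations on $\mathbb R$ and by isometries on $N$.

It remains to place $\Gamma$ in the identity component when $M$ is orientable. In that case $\Gamma\subset\mathbb R\times\operatorname{Isom}^+(N)$. By uniformization, $N$ is conformally the disc, the plane or the sphere. In each case $\operatorname{Isom}^+(N)$ preserves a complete metric of constant curvature:

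- On the disc, it preserves the Poincaré metric.
- On the plane, an isometry $z\mapsto az+b$ is a translation or has a fixed point, so $|a|=1$.
- On the sphere, it is a compact subgroup of $PSL(2,\mathbb C)$, so it is conjugate into $SO(3)$.

Give $N$ this metric. The smooth quotient is unchanged, and $\mathbb R\times\operatorname{Isom}^+(N)$ is now connected. This proves (a).

### Step 4. The converse

Every Killing field satisfies the classical identity $\nabla^*\nabla\zeta=\operatorname{Ric}\zeta$, the trace of $\nabla^2_{X,Y}\zeta=R(X,\zeta)Y$ [P, Proposition 8.1.3]. So a unit Killing field with $\operatorname{Ric}\zeta=\lambda\zeta$ is harmonic.

On a Lie group with brackets (1), take $\alpha_1=\mu_1$ and $\alpha_2=\alpha_3=0$ in (8). The resulting connection is metric and torsion-free, so it is the Levi-Civita connection. Then $e_1$ is geodesic by (8) and harmonic by (9). ∎

## 3. The sign of $\lambda$

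This section is not needed for the proof.

The inequality $\lambda\ge0$ was used only to handle the case $\omega=0$. Since $\omega=-\langle[e_2,e_3],\zeta\rangle$ in a positive frame, this is the case in which $\zeta^\perp$ is integrable. So if $\zeta^\perp$ is not integrable, the theorem holds for every real constant $\lambda$. This can also be extracted from the lemmas of [HS]. In the integrable case the sign is essential.

**Proposition.** *For every $\lambda<0$ there is a closed Riemannian 3-manifold with a harmonic geodesic unit field $\zeta$ such that $\operatorname{Ric}\zeta=\lambda\zeta$, but neither $\operatorname{div}\zeta$ nor $|A|$ is constant.*

*Proof.* We modify the metric of the hyperbolic torus considered in [HS]. For $C>2$, put
$$h(t)=\sin t,\qquad k(t)=\int_0^t\sqrt{C-h''(u)-h'(u)^2}\,du .$$
On $\mathbb R^3$ take
$$g=dt^2+e^{2(h+k)}dx^2+e^{2(h-k)}dy^2,\qquad \zeta=\partial_t .$$

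The $t$-lines are geodesics. The half-turn about any $t$-line is an isometry preserving $\zeta$, so $\nabla^*\nabla\zeta$ and $\operatorname{Ric}\zeta$ are multiples of $\zeta$. In particular, $\zeta$ is harmonic. With $f_\pm=e^{h\pm k}$,
$$\operatorname{Ric}(\zeta,\zeta)=-\frac{f_+''}{f_+}-\frac{f_-''}{f_-}=-2(h''+h'^2+k'^2)=-2C .$$
The eigenvalues of $A$ on $\zeta^\perp$ are $h'\pm k'$. Hence $\operatorname{div}\zeta=2\cos t$ and $|A|^2=2(C+\sin t)$.

The number $\beta=e^{k(2\pi)}$ depends continuously on $C$ and tends to infinity with $C$. Choose $C$ so that $\beta+\beta^{-1}$ is an integer $n\ge3$. Then $\operatorname{diag}(\beta^{-1},\beta)$ is conjugate to $\left(\begin{smallmatrix}0&-1\\1&n\end{smallmatrix}\right)$, so it preserves a lattice in the $(x,y)$-plane.

The translations by this lattice and the map $(t,x,y)\mapsto(t+2\pi,\beta^{-1}x,\beta y)$ preserve $g$ and $\zeta$. The quotient is a closed torus bundle over the circle with $\lambda=-2C$. Rescaling gives every negative value of $\lambda$. ∎

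## References

[A] A. B. Aazami, *The Newman–Penrose formalism for Riemannian 3-manifolds*, arXiv:1410.7216.

[FMS] I. Fourtzis, M. Markellos and A. Savas-Halilaj, *Gauss maps of harmonic and minimal great circle fibrations*, Ann. Global Anal. Geom. **63** (2023), Article 12.

[G] H. Geiges, *Normal contact structures on 3-manifolds*, Tohoku Math. J. **49** (1997), 415–422.

[HS] G. Habib and A. Savas-Halilaj, *Harmonic unit vector fields on 3-manifolds*, arXiv:2510.19756.

[KMP] T. Koufogiorgos, M. Markellos and V. J. Papantoniou, *The harmonicity of the Reeb vector field on contact metric 3-manifolds*, Pacific J. Math. **234** (2008), 325–344.

[M] J. Milnor, *Curvatures of left invariant metrics on Lie groups*, Adv. Math. **21** (1976), 293–329.

[P] P. Petersen, *Riemannian Geometry*, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

[Pa] R. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. **22** (1957).

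[Pe] D. Perrone, *Contact metric manifolds whose characteristic vector field is a harmonic vector field*, Differential Geom. Appl. **20** (2004), 367–378.
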